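# Average Regret 2/11 for Polymatrix Games in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The regret of a player in a strategy profile is the amount she gains by switching to a best response. This paper studies how small the average regret of the players can be made in polynomial time when payoffs lie in $[0,1]$, and shows the following: (1) In every polymatrix game, with any number of players and actions, a profile with average regret at most $2/11$ can be found by solving a constant number of linear programs. The best earlier guarantee that we know for this class is just above $1/2$. (2) The same holds for any weighted average, and when the strategy sets are arbitrary polytopes. (3) In every two-player extensive-form game with perfect recall, one can find in polynomial time a profile whose regrets sum to at most $4/11$, and a $4/15$-approximate Nash equilibrium.

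## 1. Introduction

Polymatrix games describe many players who interact in pairs. Each player chooses one strategy, uses it in a bimatrix game against each other player, and receives the sum of the payoffs. The description of such a game is polynomial in the number of players, which makes it a standard model for interaction on networks. Finding a Nash equilibrium is PPAD-complete already for two players (Daskalakis, Goldberg and Papadimitriou, 2009; Chen, Deng and Teng, 2009). One therefore asks how close to an equilibrium a polynomial-time algorithm can get.

Suppose each player's payoffs lie in $[0,1]$. Closeness to equilibrium is commonly measured in two ways. A profile is an *$\varepsilon$-Nash equilibrium* if the largest regret of any player is at most $\varepsilon$. The other measure is the *average regret*. Up to scaling, it is the function of Nikaidô and Isoda (1955), also known as exploitability. Small average regret means that almost all players have small regret, which is the weak approximate equilibrium of Babichenko, Papadimitriou and Rubinstein (2016). Their "PCP for PPAD" conjecture says that some constant average regret is hard to achieve in polymatrix games; see Golowich (2026) for recent consequences. Under the exponential time hypothesis for PPAD, some constant is out of reach in polynomial time for both measures, even with two players (Rubinstein, 2016).

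For bimatrix games, Tsaknakis and Spirakis (2008) obtained $\varepsilon\approx0.3393$ with a descent method. Deligkas, Fasoulakis and Markakis (2023) improved this to any constant above $1/3$. Recently, Li and Li (2026) went below $1/3$, as did Soleymani, Jaillet and Farina (2026) for symmetric games. Much less is known for polymatrix games. Deligkas, Fearnley, Savani and Spirakis (2017) extended the descent method to reach any constant above $1/2$, and left open whether a better guarantee is possible. Their bound holds for the largest regret, but we know of no better bound in the literature even for the average regret.

We answer this question for the average regret, with the guarantee $2/11<0.182$. The algorithm is deterministic, and its guarantee does not depend on the number of players or actions. The result has two limitations. It does not improve the bound $1/2$ for the *largest* regret among many players. Furthermore, the running time is polynomial but has a very large constant factor.

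Section 2 states our notation and expresses the average regret by a single bilinear form. In Section 3, we construct a decreasing sequence of polytopes on which this form has increasing lower bounds. Section 4 describes a family of linear programs over these polytopes. Each of them yields either a profile of small regret or a profile with prescribed payoff guarantees. Section 5 combines two members of the family into the algorithm. Section 6 gives the consequences for polymatrix and extensive-form games, and Section 7 notes some open questions.

## 2. Polymatrix games and regret

In this section we state the problem in the form in which we solve it, and compare our approach with earlier ones.

All vectors are column vectors, and inequalities between vectors hold for all components. For a real number $t$, let $t^+=\max(t,0)$. All input data are rational. We abbreviate "linear program" as LP.

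A *polymatrix game* has players $1,\dots,N$. Player $i$ has a simplex $X_i$ of mixed strategies and a payoff matrix $A_{ij}$ for each $j\ne i$. In a profile $x\in X=X_1\times\dots\times X_N$, she receives
$$u_i(x)=\sum_{j\ne i}x_i^\top A_{ij}\,x_j .$$
As in Deligkas et al. (2017), we assume $u_i(x)\in[0,1]$ for all $x\in X$. No assumption is made about the individual matrices $A_{ij}$. The *regret* of player $i$ is
$$r_i(x)=\max_{p_i\in X_i}u_i(p_i,x_{-i})-u_i(x).$$

**Definition 1.** A *bounded bilinear form* is a pair $(X,A)$, where $X\subseteq\mathbb R^d$ is a nonempty polytope given by linear inequalities and $A$ is a $d\times d$ matrix so that
$$0\le x^\top Ay\le1\qquad\text{for all }x,y\in X.\tag{1}$$
The *gap* of $x\in X$ is
$$r(x)=\max_{p\in X}\,p^\top Ax-x^\top Ax .\tag{2}$$

The following lemma shows that the average regret is such a gap.

**Lemma 2.** *Consider a polymatrix game and weights $\omega_1,\dots,\omega_N\ge0$ with sum one. Let $A$ be the block matrix with blocks $\omega_iA_{ij}$ for $i\ne j$ and zero blocks on the diagonal. Then $(X,A)$ is a bounded bilinear form, and $r(x)=\sum_i\omega_i\,r_i(x)$ for all $x\in X$. This remains true if the sets $X_i$ are arbitrary nonempty polytopes.*

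*Proof.* We have $p^\top Ax=\sum_i\omega_i\,u_i(p_i,x_{-i})$. This is an average of numbers in $[0,1]$, which shows (1). Because $X$ is a product, the maximum over $p$ can be taken separately for each $p_i$. ∎

Minimizing (2) is a quadratic program, which for two players is that of Mangasarian and Stone (1964). Its first term is convex and piecewise linear, so all the difficulty lies in the term $x^\top Ax$. In a zero-sum polymatrix game with equal weights, that term is constant and the problem is an LP (Cai, Candogan, Daskalakis and Papadimitriou, 2016). The descent methods cited above linearize the quadratic term at the current profile. Other algorithms for bimatrix games solve one auxiliary zero-sum game and then adjust its solution (Bosse, Byrka and Markakis, 2010).

We also use auxiliary zero-sum games, but apply them repeatedly, each time against a smaller set of profiles. This gives a lower bound on $x^\top Ax$ in terms of a constant number of scalar parameters, whatever the dimension and rank of $A$. We then linearize in these parameters rather than in $x$.

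## 3. Nested polytopes

For the next three sections, fix a bounded bilinear form $(X,A)$ and a rational step size $\delta>0$. We define sets $P_0\supseteq P_1\supseteq\cdots$ as follows. Let $P_0=X$. If $P_s$ is not empty, let
$$g_s(x)=\min_{y\in P_s}x^\top Ay,\qquad P_{s+1}=\{\,x\in P_s\mid g_s(x)\ge(s+1)\delta\,\}.\tag{3}$$
We call $g_s(x)$ the *guarantee* of $x$ at level $s$. The function $g_s$ is concave, and it is nonnegative on $X$ by (1). By induction, for $x\in X$,
$$x\in P_{m+1}\iff g_s(x)\ge(s+1)\delta\quad(0\le s\le m).\tag{4}$$

The next lemma shows that these sets are polytopes, so that the minimum in (3) exists, and that they can be used in an LP.

**Lemma 3.** *For every fixed $s$, if $P_0,\dots,P_{s-1}$ are not empty, then one can compute in polynomial time matrices $E_s,F_s$ and a vector $e_s$ so that*
$$P_s=\{\,x\mid E_sx+F_sv\ge e_s\text{ for some }v\,\}.\tag{5}$$
*If $P_s$ is also not empty, then for any real $\gamma$ we have $g_s(x)\ge\gamma$ if and only if there is a vector $\lambda$ with*
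$$\lambda\ge0,\qquad E_s^\top\lambda=A^\top x,\qquad F_s^\top\lambda=0,\qquad e_s^\top\lambda\ge\gamma .\tag{6}$$

*Proof.* For $s=0$, the description (5) is part of the input. Suppose (5) holds for $s$ and $P_s$ is not empty. Then $g_s(x)$ is the minimum of $(A^\top x)^\top y$ subject to $E_sy+F_sv\ge e_s$. This LP is feasible, and it has a finite optimum because $P_s\subseteq X$. Hence, (6) follows from LP duality.

The constraints (6) are linear in $x$ and $\lambda$. For $\gamma=(s+1)\delta$, and together with (5), they describe $P_{s+1}$ in the required form. The new description consists of a constant number of copies of the old one and of $A$, and the sign constraints on $\lambda$. A fixed number of such steps takes polynomial time. ∎

The following observation is the reason for definition (3). Because the polytopes are nested, a guarantee against a low level is also a guarantee against every higher level. Points from two different levels therefore do well against each other *in both directions*.

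**Lemma 4.** *If $x\in P_s$ and $y\in P_t$, then $x^\top Ay\ge\delta\min(s,t)$.*

*Proof.* Let $k=\min(s,t)$. For $k=0$, the claim holds by (1). Otherwise, $x\in P_k$ and $y\in P_{k-1}$, so that $x^\top Ay\ge g_{k-1}(x)\ge k\delta$. ∎

For a probability vector $w=(w_0,\dots,w_m)$ and $j\ge1$, let
$$W_j=\sum_{s\ge j}w_s ,$$
which is zero for $j>m$. These numbers are the scalar parameters mentioned in Section 2.

**Lemma 5.** *Let $w=(w_0,\dots,w_m)$ be a probability vector, let $y_s\in P_s$ for $0\le s\le m$, and let $y=\sum_sw_sy_s$. Then*
$$y^\top Ay\ \ge\ \delta\sum_{j\ge1}W_j^2 .$$

*Proof.* By Lemma 4, $y^\top Ay\ge\delta\sum_{s,t}w_sw_t\min(s,t)$. The number $\min(s,t)$ counts the integers $j\ge1$ with $j\le s$ and $j\le t$. Summing over $j$ first gives the claim. ∎

## 4. A family of linear programs

In this section we show which guarantees can be achieved at all levels simultaneously, unless we find a point with a small gap.

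Fix a rational target $\varepsilon>0$ and a positive integer $K$. For any rational vector $G=(G_1,\dots,G_K)$, define
$$\pi_s(G)=\varepsilon-\delta\sum_{j=1}^KG_j^2+2\delta\sum_{j=1}^sG_j\qquad(0\le s\le K).\tag{7}$$
These numbers describe a tangent to the convex bound in Lemma 5, raised by $\varepsilon$.

**Lemma 6.** *Let $m\le K$, and let $w$ and $y$ be as in Lemma 5. Then*
$$\sum_{s=0}^mw_s\,\pi_s(G)\ \le\ \varepsilon+y^\top Ay .$$

*Proof.* By (7), the left-hand side equals $\varepsilon+\delta\sum_{j=1}^K(2G_jW_j-G_j^2)$. We have $2G_jW_j-G_j^2\le W_j^2$, so the claim follows from Lemma 5. ∎

Suppose $m\le K$ and $P_0,\dots,P_m$ are not empty. Let $Z_m$ be the set of all pairs $(w,y)$ as in Lemma 5. We consider the problem
$$\mathit{LP}(m,G):\qquad\text{minimize}\quad\max_{p\in X}\,p^\top Ay-\sum_{s=0}^mw_s\,\pi_s(G)\quad\text{subject to}\quad(w,y)\in Z_m .\tag{8}$$

The next theorem states that either sign of the optimum is useful.

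**Theorem 7.** *Let $K$, $\delta$, $\varepsilon$ and $G$ be fixed, let $m\le K$, and suppose $P_0,\dots,P_m$ are not empty. By solving at most two LPs of polynomial size, one finds either*

(a) *a point $y\in X$ with $r(y)\le\varepsilon$, or*

(b) *a point $p\in X$ with $g_s(p)\ge\pi_s(G)^+$ for $0\le s\le m$.*

*Proof.* We first write (8) as an LP, using the description of the convex hull of a union of polytopes due to Balas (1998). Consider the constraints
$$w\ge0,\qquad\sum_sw_s=1,\qquad y=\sum_sz_s,\qquad E_sz_s+F_sv_s\ge w_se_s\quad(0\le s\le m).\tag{9}$$
If $w_s>0$, the last constraint can be fulfilled if and only if $z_s/w_s\in P_s$, by (5). If $w_s=0$, it implies that $x+tz_s\in P_s$ for all $x\in P_s$ and $t\ge0$. Then $z_s=0$, because $P_s$ is nonempty and bounded. Hence, $Z_m$ is the projection of the solution set of (9) on $(w,y)$. In particular, $Z_m$ is a polytope. Replacing the inner maximum in (8) by its dual gives an LP, which has polynomial size by Lemma 3.

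Let $(w,y)$ be an optimal solution. Suppose first that the optimum is at most zero. Then by Lemma 6,
$$\max_{p\in X}\,p^\top Ay\ \le\ \sum_sw_s\,\pi_s(G)\ \le\ \varepsilon+y^\top Ay .$$
Because $y\in X$, this shows (a).

Suppose now that the optimum is positive. The function $p^\top Ay-\sum_sw_s\pi_s(G)$ is affine in $p\in X$ and affine in $(w,y)\in Z_m$. By the minimax theorem, there is a single $p\in X$ for which it is positive on all of $Z_m$. Taking $w$ to be the $s$th unit vector and $y$ any point of $P_s$ shows that
$$g_s(p)\ge\pi_s(G)\qquad(0\le s\le m).\tag{10}$$
By (6), a point $p\in X$ that fulfills (10) is found with a second LP. Finally, $g_s(p)\ge0$ by (1), which gives (b). ∎

## 5. Finding a point with a small gap

We now use Theorem 7 to show that the polytopes $P_m$ remain nonempty for as long as no point with a small gap has been found. Let
$$\delta=\frac1{3190},\qquad\varepsilon=580\,\delta=\frac2{11},\qquad K=2472=672+1800 .$$
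We use two vectors $G$ and $H$ in $\mathbb Q^K$, given by
$$(G_j,H_j)=\begin{cases}\bigl(\tfrac34,\,1\bigr)&\text{for }1\le j\le672,\\[2pt]\bigl(\tfrac13,\,\tfrac56\bigr)&\text{for }672<j\le K.\end{cases}\tag{11}$$

The two vectors have different roles. The vector $G$ provides more than the guarantees required by (4) at the low levels, and less at the high levels. The vector $H$ provides nothing at the low levels and a very large guarantee at level $K$. At the low levels, $\pi_s(H)$ is negative, but only its positive part enters Theorem 7(b). This is why mixing two solutions is better than solving one LP with the average of their right-hand sides.

**Lemma 8.** *For $G$ and $H$ in (11),*
$$\tfrac23\,\pi_s(G)+\tfrac13\,\pi_s(H)^+\ \ge\ (s+1)\delta\qquad(0\le s\le K),\tag{12}$$
*and $\pi_K(H)=3002\,\delta$.*

*Proof.* We have
$$\sum_jG_j^2=672\cdot\tfrac9{16}+1800\cdot\tfrac19=578,\qquad\sum_jH_j^2=672+1800\cdot\tfrac{25}{36}=1922 .$$
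For $s\le672$, equation (7) gives $\pi_s(G)=(2+\tfrac32s)\delta$. The first term in (12) is then $(s+\tfrac43)\delta$, and the second term is nonnegative.

For $s=672+t$ with $0\le t\le1800$, it gives
$$\pi_s(G)=\bigl(1010+\tfrac23t\bigr)\delta,\qquad\pi_s(H)=\bigl(580-1922+1344+\tfrac53t\bigr)\delta=\bigl(2+\tfrac53t\bigr)\delta .$$
The left-hand side of (12) is then $(674+\tfrac49t+\tfrac59t)\delta=(s+2)\delta$. For $t=1800$, we obtain $\pi_K(H)=3002\,\delta$. ∎

The algorithm is as follows.

> **Algorithm Levels**
>
> *Input:* a bounded bilinear form $(X,A)$.
>
> 1. For $m=0,1,\dots,K$, do steps 2 to 4.
> 2. Construct the description (5) of $P_m$.
> 3. Apply Theorem 7 with $G$. In case (a), output the point $y$ and stop. In case (b), call the resulting point $p$.
> 4. Apply Theorem 7 with $H$. In case (a), output the point $y$ and stop. In case (b), call the resulting point $q$.
> 5. Output the point $q$ of the last iteration.

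The following theorem is our main result.

**Theorem 9.** *For every bounded bilinear form $(X,A)$, Algorithm Levels outputs a point $x\in X$ with $r(x)\le2/11$. It solves a constant number of LPs and runs in polynomial time.*

*Proof.* We first show that $P_0,\dots,P_m$ are not empty when iteration $m$ starts, so that Theorem 7 applies. This is clear for $m=0$. Suppose iteration $m$ ends without an output, and let
$$z=\tfrac23\,p+\tfrac13\,q\in X .$$
For $0\le s\le m$, the concavity of $g_s$, Theorem 7(b) and (12) give
$$g_s(z)\ \ge\ \tfrac23\,g_s(p)+\tfrac13\,g_s(q)\ \ge\ \tfrac23\,\pi_s(G)+\tfrac13\,\pi_s(H)^+\ \ge\ (s+1)\delta .$$
By (4), $z\in P_{m+1}$, which completes the induction.

An output in step 3 or 4 has gap at most $\varepsilon=2/11$ by Theorem 7(a).

It remains to consider step 5. Let $p$, $q$ and $z$ be the points of iteration $K$. As just shown, $z\in P_{K+1}\subseteq P_K$. The guarantee of $q$ at level $K$ therefore applies to $z$, and $z$ contains $q$ itself with weight $1/3$. By Lemma 8 and (1),
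$$3002\,\delta\ \le\ g_K(q)\ \le\ q^\top Az\ =\ \tfrac23\,q^\top Ap+\tfrac13\,q^\top Aq\ \le\ \tfrac23+\tfrac13\,q^\top Aq .$$
Because $1=3190\,\delta$, this implies $q^\top Aq\ge(9006-6380)\delta=2626\,\delta$. Using (1) again,
$$r(q)\ \le\ 1-q^\top Aq\ \le\ 564\,\delta\ <\ \varepsilon .$$

The algorithm solves at most $4(K+1)$ LPs. They have polynomial size by Lemma 3, because $K$ is an absolute constant. Their coefficients do not depend on the solutions to earlier LPs, so bit lengths do not accumulate. ∎

The description of $P_s$ grows by a constant factor at each level. The constant in the running time is therefore exponential in $K$, and the algorithm is not meant to be practical.

## 6. Two applications

Our first application is the result on polymatrix games stated in the introduction.

**Theorem 10.** *Consider a polymatrix game with payoffs in $[0,1]$, and weights $\omega_1,\dots,\omega_N\ge0$ with sum one. One can compute in deterministic polynomial time a profile $x$ with*
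$$\sum_{i=1}^N\omega_i\,r_i(x)\ \le\ \frac2{11}.$$
*The same holds if each strategy set is a nonempty polytope given by linear inequalities.*

*Proof.* Apply Theorem 9 to the form in Lemma 2. ∎

The second application concerns two-player games in extensive form with perfect recall. These include finite two-player Bayesian games, where regret is measured ex ante. The strategic form of such a game may be exponentially large, so a polynomial-time algorithm for bimatrix games cannot simply be run on it.

We use the *sequence form* (Koller, Megiddo and von Stengel, 1996), which has the following properties. Each player's strategies are represented by a polytope whose description is polynomial in the size of the game tree. Both expected payoffs are bilinear on these two polytopes, with matrices that can be computed in polynomial time. Every point of a player's polytope can be converted in polynomial time to a behavior strategy that gives the same payoffs.

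**Theorem 11.** *Consider a two-player extensive-form game with perfect recall and payoffs in $[0,1]$. In time polynomial in the size of the game tree, one can compute*

(a) *a profile whose two regrets sum to at most $4/11$, and*

(b) *a $4/15$-Nash equilibrium.*

*Proof.* Part (a) is Theorem 10 for the sequence form, with $\omega_1=\omega_2=\frac12$.

For (b), we use the familiar step of moving the worse-off player towards a best response, as in Bosse et al. (2010). Let $(x_1,x_2)$ be the profile from (a), with regrets $r_1$ and $r_2$. Assume without loss of generality that $r_1\ge r_2$, and let $\sigma=4/11$. Let $b$ be a best response to $x_2$, which is found with an LP. Replace $x_1$ by $(1-\mu)x_1+\mu b$, where
$$\mu=\frac{r_1-r_2}{1+r_1-r_2}.$$
The regret of player 1 becomes $(1-\mu)r_1$. The regret of player 2 is convex in the strategy of player 1 and never exceeds one, so it becomes at most $(1-\mu)r_2+\mu$. Both of these expressions equal $r_1/(1+r_1-r_2)$. Because $r_2\le\sigma-r_1$ and $r_1\le\sigma<1$,
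$$\frac{r_1}{1+r_1-r_2}\ \le\ \frac{r_1}{1-\sigma+2r_1}\ \le\ \frac{\sigma}{1+\sigma}\ =\ \frac4{15},$$
where the second inequality holds because the middle term is increasing in $r_1$. ∎

## 7. Conclusions

Average regret $2/11$ can be achieved in polynomial time in every polymatrix game. The proof uses only that the strategy sets are polytopes and that payoffs are bounded and bilinear. Three questions remain open.

The first concerns the largest regret among many players. Theorem 10 bounds every weighted average of the regrets, but with a different profile for each choice of weights. These profiles cannot simply be averaged, because regret is not convex. The guarantees in (3) also hold only for the weighted sum of the payoffs, not for each player separately.

The second is the best constant. We have not optimized (11), and Theorem 7 allows mixtures of any number of vectors in place of two. By Rubinstein (2016), the constant cannot be made arbitrarily small under the exponential time hypothesis for PPAD, but that result leaves a wide range for the true threshold.

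The third is the running time. The algorithm needs the polytopes $P_s$ only to optimize over them. A representation that does not grow by a constant factor at each level might make the method usable on actual games.

## References

Babichenko, Y., C. Papadimitriou and A. Rubinstein (2016). Can almost everybody be almost happy? *Proc. ITCS*. arXiv:1504.02411.

Balas, E. (1998). Disjunctive programming: Properties of the convex hull of feasible points. *Discrete Applied Mathematics* 89.

Bosse, H., J. Byrka and E. Markakis (2010). New algorithms for approximate Nash equilibria in bimatrix games. *Theoretical Computer Science* 411.

Cai, Y., O. Candogan, C. Daskalakis and C. Papadimitriou (2016). Zero-sum polymatrix games: A generalization of minmax. *Mathematics of Operations Research* 41.

Chen, X., X. Deng and S.-H. Teng (2009). Settling the complexity of computing two-player Nash equilibria. *Journal of the ACM* 56.

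Daskalakis, C., P. W. Goldberg and C. H. Papadimitriou (2009). The complexity of computing a Nash equilibrium. *SIAM Journal on Computing* 39.

Deligkas, A., M. Fasoulakis and E. Markakis (2023). A polynomial-time algorithm for 1/3-approximate Nash equilibria in bimatrix games. *ACM Transactions on Algorithms* 19. arXiv:2204.11525.

Deligkas, A., J. Fearnley, R. Savani and P. Spirakis (2017). Computing approximate Nash equilibria in polymatrix games. *Algorithmica* 77. arXiv:1409.3741.

Golowich, N. (2026). The fine-grained complexity of approximate Nash equilibrium and free games. arXiv:2609.07136.

Koller, D., N. Megiddo and B. von Stengel (1996). Efficient computation of equilibria for extensive two-person games. *Games and Economic Behavior* 14.

Li, D., and H. Li (2026). A simple algorithm breaking the 1/3 barrier for approximate Nash equilibria in bimatrix games. arXiv:2610.05317.

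Mangasarian, O. L., and H. Stone (1964). Two-person nonzero-sum games and quadratic programming. *Journal of Mathematical Analysis and Applications* 9.

Nikaidô, H., and K. Isoda (1955). Note on non-cooperative convex games. *Pacific Journal of Mathematics* 5.

Rubinstein, A. (2016). Settling the complexity of computing approximate two-player Nash equilibria. *Proc. FOCS*. arXiv:1606.04550.

Soleymani, A., P. Jaillet and G. Farina (2026). Breaking the 1/3 barrier for approximate Nash equilibria in symmetric bimatrix games. arXiv:2610.25524.

Tsaknakis, H., and P. G. Spirakis (2008). An optimization approach for approximate Nash equilibria. *Internet Mathematics* 5.
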